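\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem*}{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\qc}{\theta_{\alpha}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}[1]{[\![#1]\!]}

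\title[Condensation in BGW trees with prescribed sub-populations]
{Condensation and local limits of Bienaym\'e-Galton-Watson trees
with prescribed sub-populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We condition a Bienaym\'e-Galton-Watson tree on the numbers of its nodes
with out-degree in several disjoint sets. When these numbers are large
and have positive limiting proportions, we prove that the tree converges
locally, with no genericity, aperiodicity or moment assumption. In the
non-generic case the limit has a node of infinite degree, as conjectured
by Abraham, Bi and Delmas. When some proportions vanish, we show that all
limit points are mixtures of an explicit one-parameter family of trees,
and we give sharp criteria for convergence.
\end{abstract}

\maketitle

\section{Introduction}

Near its root, a Bienaym\'e-Galton-Watson (BGW) tree conditioned to be
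large often looks like one of two infinite trees. Kesten's tree
\cite{k86} has an infinite spine. The condensation tree of Jonsson and
Stef\'ansson \cite{js11} has a node with infinitely many children. Janson
\cite{j12} proved that, for every offspring distribution, one of the two
arises when the total size is prescribed. Abraham and Delmas
\cite{ad14a,ad14b} obtained the same dichotomy when the number of nodes
with out-degree in one given set is prescribed; see \cite{abod25} for a
version with random marks.

When several quantities are prescribed at once, the local limit theorems
we know of rely on a critical offspring distribution, possibly obtained
by tilting, and produce trees of Kesten type
\cite{p16,adg18,pt25,abd26}. Other aspects of trees with given size and
number of leaves are studied in \cite{km23,dan25,dan26}. This paper treats
the model of Abraham, Bi and Delmas \cite{abd26} without assuming that a
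critical tilting exists.

\medskip

Let $p$ be a probability distribution on $\N=\{0,1,\dots\}$ with $p(0)>0$
and $p(0)+p(1)<1$, and let $\ct_p$ be the associated BGW tree. Let
$\ca=(A_j)_{j\in\II{1,J}}$ be disjoint non-empty subsets of $\supp(p)$,
and let $A_0$ be the rest of $\supp(p)$, which may be empty. Write
$L_A(\bt)$ for the number of nodes of a tree $\bt$ with out-degree in $A$,
and $L_\ca=(L_{A_j})_{j\in\II{1,J}}$. For $\bn\in\N^J$, we denote by
$\ct_\bn$ the tree $\ct_p$ conditioned on $\{L_\ca(\ct_p)=\bn\}$, and we
set $|\bn|=n_1+\dots+n_J$.

Fix any $\alpha\in\R_+^J$ with $\sum_j\alpha_j=1$, and set:
\[
\cj^*=\{j\in\II{1,J}:\alpha_j>0\},\qquad \cj=\{0\}\cup\cj^*,\qquad
\cR=\II{1,J}\setminus\cj^*.
\]
The classes $A_j$ with $j\in\cR$ are called \emph{rare}. A sequence
$(\bn)$ \emph{has direction $\alpha$} if $|\bn|\to\infty$ and
$\bn/|\bn|\to\alpha$. Such a sequence is \emph{admissible} if
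$\P(L_\ca(\ct_p)=\bn)>0$ for all its terms, and \emph{strict} if $n_j=0$
for all $j\in\cR$. Strictness is automatic when all the entries of
$\alpha$ are positive.

According to \cite[Theorem~1]{abd26}, $\ct_\bn$ converges locally to a
Kesten tree along admissible strict sequences, provided that $\alpha$ is a
possible direction and that $p$ is generic and aperiodic in this
direction. Condensation is conjectured in the non-generic case in
\cite[Remark~3]{abd26}, and an example in \cite[Section~6.5]{abd26} shows
that strictness cannot simply be dropped. (We use the numbering of the
arXiv version.)

\medskip

Our results are expressed through one function. Let
$g_j(\theta)=\sum_{k\in A_j}p(k)\theta^k$, with radius of convergence
$\rho_j\in[1,+\infty]$. Set $\rho_\cj=\min_{j\in\cj}\rho_j$, and let
$\rho=\min_{j\in\II{0,J}}\rho_j$ be the radius of convergence of the
generating function of $p$. For $\theta>0$, define:
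\[
\Phi(\theta)=\frac{\prod_{j\in\cj^*}g_j(\theta)^{\alpha_j}}
{\theta-g_0(\theta)}\quad\text{if } g_0(\theta)<\theta,
\qquad \Phi(\theta)=+\infty\quad\text{otherwise},
\]
and $D=\{\theta>0:\Phi(\theta)<\infty\}$. For $\theta\in D$, the tilted
probability distribution $p_{\theta,\alpha}$ of \cite{abd26} is carried by
$\bigcup_{j\in\cj}A_j$ and given by:
\begin{equation}\label{eq:pqa}
p_{\theta,\alpha}(k)=
\begin{cases}
\theta^{k-1}p(k)& \text{for } k\in A_0,\\[2pt]
\alpha_j\,\dfrac{\theta-g_0(\theta)}{g_j(\theta)}\,\theta^{k-1}p(k)
&\text{for } k\in A_j,\ j\in\cj^*.
\end{cases}
\end{equation}
The values $\theta=0$ and $\theta=+\infty$ are defined as limits in
Section~\ref{sec:tilt}. For $x\in\R$, set:
\[
\psi(x)=\inf_{\theta>0}\log\big(\theta^x\Phi(\theta)\big).
\]
Let $\vartheta(x)$ be the smallest point of $[0,+\infty]$ at which
$\theta^x\Phi(\theta)$, extended by its limits at $0$ and $+\infty$, is
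minimal. Finally, set:
\[
\qc=\vartheta(0)\qquad\text{and}\qquad p_\alpha=p_{\qc,\alpha}.
\]
For a distribution $q$ with mean $\mu(q)\le1$, we write $\ct^*_q$ for
Kesten's tree if $\mu(q)=1$ and for the condensation tree if $\mu(q)<1$,
see Section~\ref{sec:limit-trees}.

\begin{theo*}[Strict sequences]\label{th:strict}
Along every admissible strict sequence with direction $\alpha$, we have
the local convergence:
\begin{equation}\label{eq:main}
\dist(\ct_\bn)\xrightarrow[|\bn|\to\infty]{}\dist(\ct^*_{p_\alpha}).
\end{equation}
The distribution $p_\alpha$ is critical, except when:
\begin{equation}\label{eq:nongen}
\rho_\cj\in D\qquad\text{and}\qquad\mu(p_{\rho_\cj,\alpha})<1.
\end{equation}
In that case $\qc=\rho_\cj$, and the limit has exactly one node of
infinite degree.
\end{theo*}

In the generic case, $p_\alpha$ is the critical distribution of
\cite{abd26} by Lemma~\ref{lem:crit}. So Theorem~\ref{th:strict} contains
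\cite[Theorem~1]{abd26} and shows that aperiodicity is not needed.
Condition~\eqref{eq:nongen} is Condition~(i) of
\cite[Theorem~5.13]{abd26}, for which condensation was conjectured. The
next result tells exactly when strictness can be dropped.

\begin{theo*}[Removing strictness]\label{th:iff}
Assume that $\qc<\infty$. The convergence \eqref{eq:main} holds along every
admissible sequence with direction $\alpha$ if and only if $\qc\le\rho$.
\end{theo*}

For an arbitrary sequence, the limit is governed by the total excess
degree of the rare nodes:
\[
M_\bn=\sum_{j\in\cR}\ \sum_{k\in A_j}(k-1)\,L_{\{k\}}(\ct_\bn).
\]
For $r\in[1,+\infty]$, set
$\ck_r=\{x\ge0:\psi(x)-x\log r\ge\psi(0)\}$, with $0\cdot\infty=0$.

\begin{theo*}[Arbitrary sequences]\label{th:mix}
Along every admissible sequence with direction $\alpha$, the variables
$M_\bn/|\bn|$ are tight. If they converge in distribution to $X$, then:
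\[
\dist(\ct_\bn)\xrightarrow[|\bn|\to\infty]{}
\int\dist\big(\ct^*_{p_{\vartheta(x),\alpha}}\big)\,\P(X\in dx).
\]
If moreover $0<\qc<\infty$, and $r\in[1,+\infty]$ is such that $n_j=0$ for
all $j\in\cR$ with $\rho_j<r$, then $X\in\ck_r$ a.s.
\end{theo*}

When $\rho<\qc$, one might expect $\qc$ to be simply replaced by the
smallest radius of convergence among the rare classes that are present.
This is false in general, and we can say when it is true. Let $d\in\N$ be
the generator of the subgroup of $\Z$ spanned by $A_0-1$ and the sets
$A_j-A_j$ for $j\in\cj^*$. Call a rare class $A_j$ \emph{regular} if, for
every $k\in A_j$, there is a sequence $(k_\ell)$ in $A_j\cap(k+d\Z)$ such
that $k_\ell\sim\ell$ and $p(k_\ell)^{1/k_\ell}\to1/\rho_j$. For $d\geq1$,
this holds for instance if $A_j+a\subset A_j$ for some $a\ge1$ and
$p(k)^{1/k}$ converges along $A_j$.

\begin{theo*}[Rare classes with a heavy tail]\label{th:heavy}
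Let $j\in\cR$ and assume that $r:=\rho_j<\qc<\infty$. Then $p_{r,\alpha}$
is sub-critical, and $\ck_r$ is a compact interval of positive length.
\begin{enumerate}[(i)]
\item The class $A_j$ is regular if and only if
$\dist(\ct_\bn)\to\dist(\ct^*_{p_{r,\alpha}})$ along every admissible
sequence with direction $\alpha$ such that $n_j\ge1$, and $n_i=0$ for all
$i\in\cR$ with $\rho_i<r$.
\item Suppose that $A_j$ contains an infinite arithmetic progression. One
can modify $p$ on $A_j$ (removing from $A_j$ the points that get no mass),
without changing $p(A_j)$ or $\rho_j$, so that the following holds. Every
probability measure on $\ck_r$ is the limit law of $M_\bn/|\bn|$ along some
admissible sequence with direction $\alpha$ such that $n_j=1$ and $n_i=0$
for the other $i\in\cR$.
\end{enumerate}
\end{theo*}

By (ii), the description of the limit points in Theorem~\ref{th:mix} is
optimal.

\medskip

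The proofs use neither multi-type trees nor strong ratio theorems. Given
its numbers of nodes of each out-degree, $\ct_\bn$ is uniform, so it is
enough to prove a law of large numbers for these numbers. For this,
estimates up to factors $e^{o(|\bn|)}$ suffice. This is the strategy of
Janson \cite{j12} for the total size, and Proposition~\ref{prop:unif}
adapts the proof of his Theorem~7.1, with test events similar to those of
\cite{ad14b}. The law of large numbers is a form of the Gibbs conditioning
principle \cite{cs84}; see \cite{gr08} for a related use in particle
systems with condensation. To apply it, we group the nodes with out-degree
in $A_0$ into words, in the spirit of Rizzolo's transformation \cite{r15}.
This gives independent blocks subject to a single linear constraint.

\begin{rem*}[Prescribed size and number of leaves]
Take $A_1=\supp(p)\setminus\{0\}$, $A_2=\{0\}$ and $\alpha=(a,1-a)$. Then
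$\ct_\bn$ converges along every admissible sequence, for every $p$ and
every $a\in[0,1]$. For $a=1$ the limit is a half-line by
Theorem~\ref{th:iff}, and for $a=0$ it is an infinite star by
Theorem~\ref{th:mix}. For $0<a<1$, Theorem~\ref{th:strict} applies, and
condensation occurs if and only if $\rho<\infty$, $g_1(\rho)<\infty$ and
$a\rho g_1'(\rho)<g_1(\rho)$. If $p(k)=ck^{-\beta}$ for $k\ge1$, with
$\beta>2$, this reads $a<\zeta(\beta)/\zeta(\beta-1)$, whatever the mean of
$p$.
\end{rem*}

\begin{rem*}[On the example of {\cite[Section~6.5]{abd26}}]
There $A_0=\emptyset$, $A_1=\{0,2\}$, $A_2=3+2\N$, $\alpha=(1,0)$, and
$p(k)b^{-k}$ is bounded away from $0$ and $\infty$ on $A_2$. It is shown in
\cite{abd26} that if $b^2p(0)>p(2)$ and $n_2=1$, then the root has
macroscopic degree with probability bounded away from zero. Here
$\qc=\sqrt{p(0)/p(2)}$ and $\rho=1/b$, so this threshold is sharp by
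Theorem~\ref{th:iff}. Above it, Theorem~\ref{th:heavy} identifies the limit
whenever $1\le n_2=o(n_1)$: it is $\ct^*_q$ with
$q(2)=1-q(0)=p(2)/(p(2)+b^2p(0))$.
\end{rem*}

\begin{rem*}[On the case $\qc=+\infty$]
This case requires $A_0\subset\{0,1\}$ and $A_j$ finite for all
$j\in\cj^*$. Theorem~\ref{th:strict} and the first two assertions of
Theorem~\ref{th:mix} cover it, but we give no explicit criterion for
convergence along all non-strict sequences. The criterion of
Theorem~\ref{th:iff} does fail there. Take $A_0=\emptyset$,
$\ca=(\{0\},\{1,2\},\{i!:i\ge3\})$ and $\alpha=(1/2,1/2,0)$, so that
$\qc=+\infty$ and $p_\alpha(0)=p_\alpha(2)=1/2$. For
$\bn=(i!+(i-1)!+1,\,i!,\,1)$, counting the leaves forces the rare node to
have out-degree $i!$. The limit is then $\ct^*_q$ with $q(0)=q(1)=1/2$,
even if $\rho=+\infty$.
\end{rem*}

Section~\ref{sec:notation} fixes the notation and recalls the limit trees.
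Section~\ref{sec:tilt} studies $\Phi$ and the distributions
$p_{\theta,\alpha}$. The law of large numbers for the degrees is proved in
Section~\ref{sec:degrees}, and the four theorems in
Section~\ref{sec:main}.

\section{Notation}\label{sec:notation}

\subsection{Discrete trees and local convergence}

Let $\cu=\bigcup_{h\ge0}(\N^*)^h$, where $\N^*=\N\setminus\{0\}$. A tree is
a set $\bt\subset\cu$ which contains the root $\emptyset$ and the parent of
each of its other elements, and such that each $u\in\bt$ has an out-degree
$k_u(\bt)\in\N\cup\{\infty\}$: for $i\in\N^*$, we have $ui\in\bt$ if and
only if $i\le k_u(\bt)$. We put $k_u(\bt)=-1$ for $u\notin\bt$.

Let $\T$ be the set of trees and $\T_0$ the set of finite trees. The local
topology on $\T$ is that of the convergence of every $k_u$. It is compact
and metrizable. The event that the first $h$ generations form a given
finite tree is open and closed. Hence, when the limit is locally finite,
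convergence in distribution in $\T$ implies the local convergence used in
\cite{abd26}.

The \emph{profile} of a finite tree or forest is the sequence
$(N_k)_{k\in\N}$ of its numbers of nodes of each out-degree. Let
$N=\sum_kN_k\geq 1$ and $\gamma=\sum_k(1-k)N_k\ge1$. By
\cite[Theorem~5.3.10]{st99}, the number of ordered forests of $\gamma$
trees with profile $(N_k)$ is:
\begin{equation}\label{eq:forest}
\gamma\,\frac{(N-1)!}{\prod_kN_k!}\cdot
\end{equation}

\subsection{BGW trees}

For $\bt\in\T_0$, we have $\P(\ct_p=\bt)=\prod_{u\in\bt}p(k_u(\bt))$. In
breadth-first order, the out-degrees of $\ct_p$ are the initial terms of an
i.i.d.\ sequence, and $p(A_1)>0$. So $L_{A_1}(\ct_p)=\infty$ a.s.\ when
$\ct_p$ is infinite, and $\ct_\bn$ is a.s.\ finite.

\subsection{Kesten's tree and the condensation tree}
\label{sec:limit-trees}

Let $q$ be a probability distribution on $\N$ with $\mu(q)\le1$. The tree
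$\ct^*_q$ has normal and special nodes, which reproduce independently, and
its root is special. A normal node has offspring distribution $q$ and
normal children. A special node has $k$ children with probability $kq(k)$,
and then one of them, chosen uniformly, is special and the others are
normal. With the remaining probability $1-\mu(q)$, it has infinitely many
children, all normal. Thus $\ct^*_q$ has no node of infinite degree if
$\mu(q)=1$, and exactly one otherwise.

For $\bv\in\T_0$ and $\kappa=(\kappa_u)_{u\in\bv}$ with
$k_u(\bv)\le\kappa_u\le\infty$, set:
\[
E(\bv,\kappa)=\{\bt\in\T: k_u(\bt)=\kappa_u\text{ for all }u\in\bv\}.
\]
If $\kappa$ is finite, then the nodes of $\bv$ have
$\gamma(\kappa)=1+\sum_{u\in\bv}(\kappa_u-1)$ children outside $\bv$ on
this event, and exactly one of them is special. This gives:
\begin{equation}\label{eq:finite}
\P(\ct^*_q\in E(\bv,\kappa))=\gamma(\kappa)\prod_{u\in\bv}q(\kappa_u).
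\end{equation}
If $\kappa_z=\infty$ for exactly one $z\in\bv$, then $z$ is special, and:
\begin{equation}\label{eq:infinite}
\P(\ct^*_q\in E(\bv,\kappa))=(1-\mu(q))\prod_{u\in\bv\setminus\{z\}}
q(\kappa_u).
\end{equation}

\begin{lem}\label{lem:ident}
Let $Q$ be a random probability distribution with $\mu(Q)\le1$. If the
mixture of the laws $\dist(\ct^*_Q)$ is equal to $\dist(\ct^*_q)$, then
$Q=q$ a.s.
\end{lem}

\begin{proof}
Let $k\ge1$. Apply \eqref{eq:finite} to $\bv=\{\emptyset\}$ and to
$\bv=\{\emptyset,1\}$, with $\kappa$ constant equal to $k$. We get
$\E[Q(k)]=q(k)$ and $\E[Q(k)^2]=q(k)^2$, so $Q(k)=q(k)$ a.s.
\end{proof}

\section{The distributions $p_{\theta,\alpha}$}\label{sec:tilt}

\subsection{Words and charges}

For $j\in\II{1,J}$, let $\Omega_j=A_j$, seen as a set of one-letter words.
Let $\Omega_0$ be the set of all finite words on the alphabet $A_0$,
including the empty word. The \emph{weight} and the \emph{charge} of a word
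$\omega=(k_1,\dots,k_\ell)$ are:
\[
w(\omega)=\prod_{i=1}^\ell p(k_i)\qquad\text{and}\qquad
s(\omega)=\sum_{i=1}^\ell(k_i-1).
\]
Set $G_j(\theta)=\sum_{\omega\in\Omega_j}w(\omega)\theta^{s(\omega)}$. Then
$G_j(\theta)=g_j(\theta)/\theta$ for $j\ge1$. Also
$G_0(\theta)=\theta/(\theta-g_0(\theta))$ if $g_0(\theta)<\theta$, and
$G_0(\theta)=+\infty$ otherwise. With the convention $\alpha_0=1$, we get:
\begin{equation}\label{eq:PhiG}
\Phi(\theta)=\prod_{j\in\cj}G_j(\theta)^{\alpha_j}.
\end{equation}
All the $G_j(1)$ are finite, since $p(A_0)<1$.

Let $s_j^-$ and $s_j^+$ be the infimum and the supremum of $s$ on
$\Omega_j$, and let $w_j^\pm$ be the total weight of the words of
$\Omega_j$ with charge $s_j^\pm$. Set:
\[
x_+=-\sum_{j\in\cj}\alpha_js_j^-\qquad\text{and}\qquad
x_-=-\sum_{j\in\cj}\alpha_js_j^+.
\]
Explicitly, $x_+=1-\sum_{j\in\cj^*}\alpha_j\min A_j$ if $0\notin A_0$, and
$x_+=+\infty$ otherwise. Likewise,
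$x_-=1-\sum_{j\in\cj^*}\alpha_j\sup A_j$ if $A_0\subset\{0,1\}$, and
$x_-=-\infty$ otherwise. The differences $s(\omega)-s(\omega')$, for
$\omega,\omega'\in\Omega_j$ and $j\in\cj$, generate the group $d\Z$. In
particular, $x_-<x_+$ if and only if $d\ge1$.

Let $q_1=1-p(1)$ if $1\in A_0$, and $q_1=1$ otherwise. If $x_+<\infty$,
then $(0,1]\subset D$, and as $\theta\to0$ the distribution
$p_{\theta,\alpha}$ converges in total variation to:
\[
p_{0,\alpha}=(1-q_1)\,\delta_1+q_1\sum_{j\in\cj^*}\alpha_j\,
\delta_{\min A_j}.
\]
If $x_->-\infty$, then $[1,\infty)\subset D$, and as $\theta\to\infty$ it
converges to $p_{\infty,\alpha}$, defined in the same way with $\max A_j$.
Let $\bar D$ be the set $D$, together with $0$ if $x_+<\infty$ and with
$+\infty$ if $x_->-\infty$. If $x_-=x_+$, then $p_{\theta,\alpha}$ does not
depend on $\theta$.

\subsection{The minimizer $\vartheta(x)$}

By \eqref{eq:PhiG}, H\"older's inequality and Fatou's lemma, the function
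$\Lambda(t)=\log\Phi(e^t)$ is convex and lower semi-continuous. It is
strictly convex on its domain if $x_-<x_+$. The set $D$ is an interval, and
$1\in D\subset(0,\rho_\cj]$. By continuity of the $g_j$, the set $D$
contains a left neighborhood of each of its points, and each point of $D$
other than $\rho_\cj$ is interior.

\begin{lem}\label{lem:min}
Let $x\in\R$.
\begin{enumerate}[(i)]
\item If $x_-<x<x_+$, then $\theta^x\Phi(\theta)$ has a unique minimizer,
and $\vartheta(x)\in D$.
\item If $x\ge x_+$, then $\vartheta(x)=0$. Moreover,
$\psi(x)=\sum_{j\in\cj}\alpha_j\log w_j^-$ if $x=x_+$, and
$\psi(x)=-\infty$ if $x>x_+$.
\item If $x\le x_-$ and $x<x_+$, then $\vartheta(x)=+\infty$. Moreover,
$\psi(x)=\sum_{j\in\cj}\alpha_j\log w_j^+$ if $x=x_-$, and
$\psi(x)=-\infty$ if $x<x_-$.
\end{enumerate}
In particular, $0<\qc<\infty$ if and only if $x_-<0<x_+$.
\end{lem}

\begin{proof}
If $x<x_+$, choose $\omega_j\in\Omega_j$ with
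$x+\sum_{j\in\cj}\alpha_js(\omega_j)<0$. Keeping only these terms in
\eqref{eq:PhiG} shows that $\theta^x\Phi(\theta)\to\infty$ as $\theta\to0$.
In the same way, it tends to infinity as $\theta\to\infty$ if $x>x_-$.
Lower semi-continuity and strict convexity give (i). For (ii), write:
\[
\theta^x\Phi(\theta)=\theta^{x-x_+}\prod_{j\in\cj}
\Big(\sum_{\omega\in\Omega_j}w(\omega)\,\theta^{s(\omega)-s_j^-}
\Big)^{\alpha_j}.
\]
This is non-decreasing in $\theta$, and its limit at $0$ is given by
dominated convergence. Point (iii) is symmetric, the function being then
strictly decreasing on $D$.
\end{proof}

\subsection{The mean of $p_{\theta,\alpha}$}

For $\theta\in\bar D$, set:
\[
\xi(\theta)=\frac{1-\mu(p_{\theta,\alpha})}{p_{\theta,\alpha}(A_0^c)}\cdot
\]
Then $\xi(0)=x_+$ and $\xi(+\infty)=x_-$ whenever these are defined. For
$\theta\in D$, we have $p_{\theta,\alpha}(A_0^c)=1-g_0(\theta)/\theta$, and
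\eqref{eq:pqa} gives, for each $j\in\cj$:
\[
\alpha_j\frac{\theta G_j'(\theta)}{G_j(\theta)}
=\frac1{p_{\theta,\alpha}(A_0^c)}\sum_{k\in A_j}(k-1)\,p_{\theta,\alpha}(k).
\]
Summing over $j$ yields $\xi(\theta)=-\Lambda'(\log\theta)$, where
$\Lambda'$ is the left derivative. Consequently, if $x_-<x_+$, then $\xi$
is strictly decreasing on $\bar D$, and so
$\theta\mapsto p_{\theta,\alpha}$ is injective. In that case, for $\theta$
in the interior of $D$, we also have $x_-<\xi(\theta)<x_+$ and:
\begin{equation}\label{eq:dual}
\psi(x)-x\log\theta\le\log\Phi(\theta),
\quad\text{with equality}\iff\vartheta(x)=\theta\iff x=\xi(\theta).
\end{equation}

\begin{lem}\label{lem:crit}
Assume that $x_-\le0\le x_+$. If \eqref{eq:nongen} holds, then
$\qc=\rho_\cj$ and all the $p_{\theta,\alpha}$ are sub-critical. Otherwise,
$p_\alpha$ is the only critical distribution among the
$p_{\theta,\alpha}$.
\end{lem}

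\begin{proof}
If \eqref{eq:nongen} holds, then $\xi\ge\xi(\rho_\cj)>0$ on $\bar D$. So
$\Phi$ decreases on $D$ and $\qc=\rho_\cj$. Assume now that
\eqref{eq:nongen} fails. If $\qc=0$, then $\xi(\qc)=x_+=0$. If
$\qc=+\infty$, then $\xi(\qc)=x_-=0$. If $\qc\in D$, minimality gives
$\xi(\qc)\ge0$. Equality holds if $\qc$ is interior to $D$, and also if
$\qc=\rho_\cj$, because \eqref{eq:nongen} fails. So $p_\alpha$ is critical.
Uniqueness follows from the strict monotonicity of $\xi$ if $x_-<x_+$, and
is trivial if $x_-=x_+$.
\end{proof}

\begin{lem}\label{lem:Kr}
Assume that $1\le r<\qc<\infty$. Then $r$ is interior to $D$, we have
$0<\xi(r)<x_+$, and $p_{r,\alpha}$ is sub-critical and different from
$p_\alpha$. Moreover, $\ck_r=[0,x^*]$ for some finite $x^*\in(0,x_+]$, and
$\psi(x)-x\log r>\psi(0)$ for $0<x<x^*$.
\end{lem}

\begin{proof}
Since $1$ and $\qc$ belong to $D$, the point $r$ is interior to $D$. We
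have $\xi(r)>\xi(\qc)\ge0$, which gives the first assertions. The function
$f(x)=\psi(x)-x\log r-\psi(0)$ is concave and upper semi-continuous, and
equals $-\infty$ for $x>x_+$. It tends to $-\infty$ at $+\infty$, because
$\psi(x)\le\log\Phi(\theta)+x\log\theta$ for some $\theta\in D$ with
$\theta<1$. Finally, $f(0)=0$ and
$f(\xi(r))=\log\Phi(r)-\log\Phi(\qc)>0$ by \eqref{eq:dual}. The result
follows.
\end{proof}

\section{The degrees of the conditioned tree}\label{sec:degrees}

From now on we write $n=n_0=|\bn|\geq 1$. Along a sequence with direction
$\alpha$, we thus have $n_j/n\to\alpha_j$ for all $j\in\II{0,J}$.

\subsection{A product representation}

A \emph{configuration} is a family of words $\omega_{j,i}\in\Omega_j$,
indexed by $j\in\II{0,J}$ and $1\le i\le n_j$. Its weight is the product of
the weights of its words, and its charge is the sum of their charges. Its
profile counts the occurrences of each letter. Let $Z_\bn$ be the total
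weight of the configurations with charge $-1$.

\begin{lem}\label{lem:product}
We have:
\[
\P(L_\ca(\ct_p)=\bn)=\frac{(n-1)!}{n_1!\cdots n_J!}\,Z_\bn.
\]
If $Z_\bn>0$, then the profile of $\ct_\bn$ is distributed as that of a
configuration with charge $-1$ chosen proportionally to its weight. Given
its profile, $\ct_\bn$ is uniform among the trees with this profile.
\end{lem}

\begin{proof}
Let $(N_k)$ satisfy $\sum_{k\in A_j}N_k=n_j$ for $j\in\II{1,J}$ and
$\sum_k(k-1)N_k=-1$, and let $N=\sum_kN_k$. Trees and configurations with
this profile all have weight $\prod_kp(k)^{N_k}$. By \eqref{eq:forest},
there are $(N-1)!/\prod_kN_k!$ such trees. To build a configuration, we
order the letters of each class, and cut the $N-n$ letters from $A_0$ into
$n$ possibly empty words. The number of configurations is therefore:
\[
\binom{N-1}{n-1}\frac{(N-n)!\,n_1!\cdots n_J!}{\prod_kN_k!}
=\frac{n_1!\cdots n_J!}{(n-1)!}\cdot\frac{(N-1)!}{\prod_kN_k!}\cdot
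\]
The ratio of the two counts does not depend on the profile, which proves
the lemma.
\end{proof}

A configuration consists of a \emph{bulk part}, made of the words with
$j\in\cj$, and a \emph{rare part}, made of those with $j\in\cR$. For
$m\in\Z$, let $W_\bn(m)$ be the total weight of the rare parts with charge
$m$, and let $B_\bn(m)$ be the total weight of the bulk parts with charge
$-1-m$. Then:
\begin{equation}\label{eq:lawM}
Z_\bn=\sum_mW_\bn(m)B_\bn(m)\qquad\text{and}\qquad
\P(M_\bn=m)=\frac{W_\bn(m)B_\bn(m)}{Z_\bn}\cdot
\end{equation}
For $\theta\in D$, along a sequence with direction $\alpha$, we have,
uniformly in $m$:
\begin{equation}\label{eq:upper}
B_\bn(m)\le\theta^{m+1}\prod_{j\in\cj}G_j(\theta)^{n_j}
=\theta^m\,\Phi(\theta)^n\,e^{o(n)}.
\end{equation}
Furthermore, $B_\bn(m)>0$ implies that $m$ belongs to:
\[
\cm_\bn=\Big\{m\in\Z:\ m+1+\sum_{j\in\cj^*}n_j(\min A_j-1)\in d\Z\Big\}.
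\]

\begin{lem}\label{lem:cong}
Assume that $x_-<0<x_+$. For every $m\in\Z$ and $\ell\in\N^*$, there are
integers $(n_j)_{j\in\cj^*}$ with $|n_j-\alpha_j\ell|\le d$ such that
$m\in\cm_\bn$.
\end{lem}

\begin{proof}
We have $d\ge1$. Start from $n_j=\lfloor\alpha_j\ell\rfloor$. If
$0\in A_0$, then $d=1$ and there is nothing to do. Otherwise, $x_+>0$
implies that $\min A_j=0$ for some $j\in\cj^*$. We increase this $n_j$ by a
suitable element of $\II{0,d-1}$.
\end{proof}

\subsection{The weight of the bulk}

\begin{prop}\label{prop:B}
Consider a sequence with direction $\alpha$, and integers $m=m(\bn)$ with
$m/n\to x\in\R$. Assume that either $B_\bn(m)>0$ for all terms, or
$x_-<x<x_+$ and $m\in\cm_\bn$ for all terms. Then $x\in[x_-,x_+]$ and:
\[
\lim\frac1n\log B_\bn(m)=\psi(x)>-\infty.
\]
\end{prop}

\begin{proof}
If $B_\bn(m)>0$, then $m\in\cm_\bn$ and
$\sum_{j\in\cj}n_js_j^-\le-1-m\le\sum_{j\in\cj}n_js_j^+$, so
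$x\in[x_-,x_+]$. The upper bound on the limit follows from
\eqref{eq:upper}. We prove the lower bound. All sums and products over $j$
range over $\cj$.

\medskip
\textbf{Case $x_-<x<x_+$.} Let $(\Omega_{j,h})_{h\ge1}$ be non-empty finite
sets increasing to $\Omega_j$. Define $G_{j,h}$ and
$\Phi_h=\prod_jG_{j,h}^{\alpha_j}$ by summing over these sets only. Take
$h$ large enough for two properties to hold. First, the differences of
charges within the sets $\Omega_{j,h}$ generate $d\Z$. Second,
$\theta^x\Phi_h(\theta)$ tends to infinity at $0$ and at $+\infty$, as in
the proof of Lemma~\ref{lem:min}.

Let $\theta_h$ minimize this function, let $\psi_h$ be the logarithm of the
minimum, and set
$\pi_j(\omega)=w(\omega)\theta_h^{s(\omega)}/G_{j,h}(\theta_h)>0$ for
$\omega\in\Omega_{j,h}$. The derivative vanishes at $\theta_h$, that is:
\begin{equation}\label{eq:mean}
\sum_j\alpha_j\sum_\omega\pi_j(\omega)s(\omega)=-x.
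\end{equation}
Choose integers $c_j(\omega)=n_j\pi_j(\omega)+O(1)$ with
$\sum_\omega c_j(\omega)=n_j$, and set:
\[
\delta=-1-m-\sum_{j,\omega}c_j(\omega)s(\omega).
\]
Then $\delta=o(n)$ by \eqref{eq:mean}, and $\delta\in d\Z$ because
$m\in\cm_\bn$. By the choice of $h$, there are fixed integers $u_j(\omega)$
with $\sum_\omega u_j(\omega)=0$ for each $j$ and
$\sum_{j,\omega}u_j(\omega)s(\omega)=d$. Set $c'_j=c_j+(\delta/d)u_j$. We
have $c'_j(\omega)=n\alpha_j\pi_j(\omega)+o(n)$, which is positive for
large $n$.

Every bulk part in which each $\omega\in\Omega_{j,h}$ occurs $c'_j(\omega)$
times among the words of type $j$ has charge $-1-m$. Counting these bulk
parts with Stirling's formula, and using \eqref{eq:mean}, we get:
\[
\liminf\frac1n\log B_\bn(m)\ge\sum_j\alpha_j\sum_\omega\pi_j(\omega)
\log\frac{w(\omega)}{\pi_j(\omega)}
=\log\Phi_h(\theta_h)+x\log\theta_h=\psi_h.
\]
The sequence $(\psi_h)$ increases to some $\psi_\infty\le\psi(x)$. The sets
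$\{\theta>0:\log(\theta^x\Phi_h(\theta))\le\psi_\infty\}$ are non-empty,
compact and decreasing in $h$, so they have a common point $\theta$. By
monotone convergence, $\log(\theta^x\Phi(\theta))\le\psi_\infty$. Hence
$\psi_\infty=\psi(x)$.

\medskip
\textbf{Case $x=x_+$.} Here $B_\bn(m)>0$, and all the $s_j^-$ are finite.
Call $s(\omega)-s_j^-\in\N$ the excess of $\omega\in\Omega_j$. The integer
$\eta=-1-m-\sum_jn_js_j^-$ is $o(n)$. It belongs to the additive submonoid
of $\N$ generated by the excesses, because $B_\bn(m)>0$. Every submonoid of
$\N$ is finitely generated. So there is a finite set $F$ of words with
positive excess, not depending on $\bn$, such that $\eta$ is the total
excess of a list of at most $\eta$ words from $F$.

For large $n$, we have $\eta\le\min_{j\in\cj}n_j$. We can then put the
words of this list at fixed positions, and fill the other positions with
arbitrary words of excess zero. This gives:
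\[
B_\bn(m)\ge e^{-O(\eta)}\prod_j(w_j^-)^{n_j}=e^{n\psi(x)+o(n)},
\]
by Lemma~\ref{lem:min}~(ii).

\medskip
\textbf{Case $x=x_-<x_+$.} The same argument applies, with the excess
$s_j^+-s(\omega)$ and Lemma~\ref{lem:min}~(iii).
\end{proof}

Taking $m=0$ in Lemma~\ref{lem:cong} and Proposition~\ref{prop:B}, we see
that admissible strict sequences exist whenever $0<\qc<\infty$. This
includes the non-generic case \eqref{eq:nongen}.

\subsection{The law of large numbers}

\begin{prop}\label{prop:lln}
Consider an admissible sequence with direction $\alpha$, and integers
$m=m(\bn)$ with $\P(M_\bn=m)>0$ and $m/n\to x\in\R$. Set
$q=p_{\vartheta(x),\alpha}$. Conditionally on $\{M_\bn=m\}$, we have
$L_{\{k\}}(\ct_\bn)/\sharp\ct_\bn\to q(k)$ in probability for every
$k\in\N$.
\end{prop}

\begin{proof}
Fix $j\in\cj$ and $C\subset A_j$. For $\theta\in\bar D$, set
$c_\theta=p_{\theta,\alpha}(C)/p_{\theta,\alpha}(A_0^c)$, and let
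$c=c_{\vartheta(x)}$. For $\theta\in D$, multiplying the weight of every
letter of $C$ by $e^\lambda$ multiplies $G_j(\theta)$ by
$\chi(\lambda,c_\theta)$, where:
\[
\chi(\lambda,y)=1+\frac{(e^\lambda-1)y}{\alpha_j}\quad\text{if }j\ge1,
\qquad
\chi(\lambda,y)=\frac1{1-(e^\lambda-1)y}\quad\text{if }j=0.
\]
(For $j=0$, this requires $(e^\lambda-1)c_\theta<1$.) By
Lemma~\ref{lem:product}, given $M_\bn=m$, the bulk part is chosen
proportionally to its weight among those with charge $-1-m$. Applying
\eqref{eq:upper} to the modified weights, we get:
\[
\E\big[e^{\lambda L_C(\ct_\bn)}\,\big|\,M_\bn=m\big]\le
\frac{\theta^m\,\Phi(\theta)^n\,e^{o(n)}}{B_\bn(m)}\,
\chi(\lambda,c_\theta)^{n_j}.
\]
By Proposition~\ref{prop:B}, it follows that:
\[
\limsup\frac1n\log\E\big[e^{\lambda L_C(\ct_\bn)}\,\big|\,M_\bn=m\big]
\le\log\big(\theta^x\Phi(\theta)\big)-\psi(x)
+\alpha_j\log\chi(\lambda,c_\theta).
\]
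Take $\theta=\vartheta(x)$ if $\vartheta(x)\in D$, and let
$\theta\to\vartheta(x)$ otherwise. For $|\lambda|$ small, the right-hand
side becomes $\alpha_j\log\chi(\lambda,c)=\lambda c+O(\lambda^2)$. Markov's
inequality, with small $\lambda$ of both signs, gives
$L_C(\ct_\bn)/n\to c$ in probability.

With $C=A_0$, we obtain
$\sharp\ct_\bn/n=1+L_{A_0}(\ct_\bn)/n\to1/q(A_0^c)$. With $C=\{k\}$, we
then obtain the result for $k\in\bigcup_{j\in\cj}A_j$. For any other $k$,
we have $q(k)=0$ and $L_{\{k\}}(\ct_\bn)\le\sum_{j\in\cR}n_j=o(n)$.
\end{proof}

\section{Local limits of the conditioned tree}\label{sec:main}

\subsection{Uniform trees with a given profile}

\begin{prop}\label{prop:unif}
Consider a sequence of profiles $(N_k)$ of finite trees such that
$N=\sum_kN_k\to\infty$ and $N_k/N\to q(k)$ for all $k$, where $q$ is a
probability distribution. Then $\mu(q)\le1$, and the uniform tree $\tau$
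with profile $(N_k)$ converges locally in distribution to $\ct^*_q$.
\end{prop}

\begin{proof}
Since $\sum_kkN_k=N-1$, Fatou's lemma gives $\mu(q)\le1$. Let
$\bv\in\T_0$ have $v<N$ nodes, let $\kappa$ be finite, and let $v_k$ be the
number of $u\in\bv$ with $\kappa_u=k$. The trees of $E(\bv,\kappa)$ with
profile $(N_k)$ are in bijection with the forests of $\gamma(\kappa)$ trees
with profile $(N_k-v_k)$. Writing $(a)_b=a(a-1)\cdots(a-b+1)$, we deduce
from \eqref{eq:forest} that:
\begin{equation}\label{eq:exact}
\P(\tau\in E(\bv,\kappa))=\gamma(\kappa)\,
\frac{\prod_k(N_k)_{v_k}}{(N-1)_v}\cdot
\end{equation}
This converges to the right-hand side of \eqref{eq:finite}.

Next, fix $z\in\bv$, finite values $\kappa_u$ for $u\ne z$, and an integer
$K\ge k_z(\bv)$. Let $E_K$ be the union of the sets $E(\bv,\kappa)$ over
$K\le\kappa_z\le\infty$. Set $\gamma_0=\sum_{u\ne z}(\kappa_u-1)$, and let
$v_k'$ be the number of $u\ne z$ with $\kappa_u=k$. Summing
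\eqref{eq:exact} over $\kappa_z$ gives:
\[
\P(\tau\in E_K)=\frac{\prod_k(N_k)_{v'_k}}{(N-1)_v}
\sum_{k\ge K}(\gamma_0+k)(N_k-v'_k).
\]
Since $\sum_k(\gamma_0+k)N_k=\gamma_0N+N-1$, this converges to:
\[
\Big(\gamma_0+1-\sum_{k<K}(\gamma_0+k)q(k)\Big)\prod_{u\ne z}q(\kappa_u)
=\Big(1-\mu(q)+\sum_{k\ge K}(\gamma_0+k)q(k)\Big)
\prod_{u\ne z}q(\kappa_u).
\]
By \eqref{eq:finite} and \eqref{eq:infinite}, this is
$\P(\ct^*_q\in E_K)$.

Let $\tau'$ be a limit point in distribution of $\tau$ in the compact space
$\T$. The sets $E_K$, and the sets $E(\bv,\kappa)$ with $\kappa$ finite,
are open and closed. So they have the same probability for $\tau'$ and
$\ct^*_q$. Letting $K\to\infty$, the same holds for every $E(\bv,\kappa)$
such that $\kappa$ has at most one infinite entry.

Now fix $h$ and let $\cu_h=\bigcup_{i\le h}\II{1,h}^i$. The vector
$(k_u(\bt))_{u\in\cu_h}$ takes countably many values, and its level sets
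are of the form $E(\bv,\kappa)$. Those with at most one infinite entry have
total probability $1$ for $\ct^*_q$, and hence for $\tau'$. So this vector
has the same law for both trees. As $h$ is arbitrary, $\tau'$ is
distributed as $\ct^*_q$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:strict} and~\ref{th:mix}}

\begin{prop}\label{prop:mix}
Consider an admissible sequence with direction $\alpha$ along which
$M_\bn/n$ converges in distribution to a real random variable $X$. Then
a.s.\ $X\ge0$ and $X\in[x_-,x_+]$, and $\dist(\ct_\bn)$ converges to the
mixture of the laws $\dist(\ct^*_{p_{\vartheta(X),\alpha}})$.
\end{prop}

\begin{proof}
Let $F$ be a continuous function on $\T$, and let $m$ and $x$ be as in
Proposition~\ref{prop:lln}. Then $x\in[x_-,x_+]$ by
Proposition~\ref{prop:B}, and $x\ge0$ since $m\ge-\sum_{j\in\cR}n_j$. The
variable $M_\bn$ is a function of the profile, and $\ct_\bn$ is uniform
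given its profile. Hence Propositions~\ref{prop:lln} and~\ref{prop:unif},
together with Skorokhod's representation theorem and dominated convergence,
give:
\[
\E[F(\ct_\bn)\,|\,M_\bn=m]\longrightarrow
\E\big[F(\ct^*_{p_{\vartheta(x),\alpha}})\big].
\]
Using Skorokhod's theorem again, we may realize the variables $M_\bn$ so
that $M_\bn/n\to X$ a.s. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strict}]
Along a strict sequence, $M_\bn=0$. Proposition~\ref{prop:mix} gives
\eqref{eq:main} and $x_-\le0\le x_+$. The remaining assertions follow from
Lemma~\ref{lem:crit}.
\end{proof}

\begin{lem}\label{lem:loc}
Consider an admissible sequence with direction $\alpha$. Let
$r\in[1,+\infty]$ be such that $n_j=0$ for all $j\in\cR$ with $\rho_j<r$.
\begin{enumerate}[(i)]
\item The variables $M_\bn/n$ are tight.
\item If $\liminf n^{-1}\log Z_\bn\ge c$ with $c\in\R$, then every limit
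point $X$ of $M_\bn/n$ satisfies $\psi(X)-X\log r\ge c$ a.s.
\item If $0<\qc<\infty$, then $\liminf n^{-1}\log Z_\bn\ge\psi(0)$.
\item If $r<\qc<\infty$ and $\liminf n^{-1}\log Z_\bn\ge\log\Phi(r)$, then
$\dist(\ct_\bn)\to\dist(\ct^*_{p_{r,\alpha}})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in(0,r)$ or $y=1$. Then
$W_\bn(m)\le y^{-m}\prod_{j\in\cR}G_j(y)^{n_j}=y^{-m}e^{o(n)}$. With
\eqref{eq:lawM} and \eqref{eq:upper}, we get for $\theta\in D$, uniformly
in $m$:
\begin{equation}\label{eq:tail}
\P(M_\bn=m)\le Z_\bn^{-1}\,(\theta/y)^m\,\Phi(\theta)^n\,e^{o(n)}.
\end{equation}

We prove (i). We always have $M_\bn\ge-n$. If $0\notin A_0$, then
$M_\bn\le n$, since every bulk part has charge at least $-n$. Assume that
$0\in A_0$. Give all the letters of type $j\ge1$ the value $\min A_j$. Let
one word of type $0$ consist of $1+\sum_{j\ge1}n_j(\min A_j-1)$ zeros, and
let the others be empty. This configuration has charge $-1$, so
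$Z_\bn\ge e^{-O(n)}$. Summing \eqref{eq:tail} with $y=1$ and $\theta<1$
shows that $\P(M_\bn\ge Kn)\to0$ for $K$ large enough.

We prove (ii). Let $x\ge0$ satisfy $\psi(x)-x\log r<c$. There are
$\theta\in D$, $y\in(0,r)$ and $\varepsilon>0$ such that
$\log\Phi(\theta)+x'\log(\theta/y)<c-\varepsilon$ for all $x'$ in a bounded
open neighborhood $U$ of $x$. By \eqref{eq:tail}, $\P(M_\bn/n\in U)\to0$.
So $x$ is not in the support of $X$.

We prove (iii). Here $d\ge1$. Since $Z_\bn>0$, there is a configuration
with charge $-1$, and the charge of its rare part lies in $\cm_\bn$.
Replace each rare letter by the smallest element of its class which is
congruent to it modulo $d$. The new letters belong to a fixed finite set,
and there are $o(n)$ of them. We thus obtain a rare part with weight
$e^{o(n)}$ and charge $m=o(n)$, with $m\in\cm_\bn$. By
Proposition~\ref{prop:B} with $x=0$, we get
$Z_\bn\ge W_\bn(m)B_\bn(m)\ge e^{n\psi(0)+o(n)}$.

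For (iv), Lemma~\ref{lem:Kr}, Point (ii) and \eqref{eq:dual} show that
every limit point $X$ satisfies $\vartheta(X)=r$ a.s. We conclude with (i)
and Proposition~\ref{prop:mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
Combine Proposition~\ref{prop:mix} with Lemma~\ref{lem:loc}~(i)--(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:iff}}

Assume that $\qc\le\rho$. By Theorem~\ref{th:mix}, it is enough to show
that $\vartheta(X)=\qc$ a.s.\ for every limit point $X$ of $M_\bn/n$. If
$\qc=0$, then $x_+\le0$ by Lemma~\ref{lem:min}, so $X=0$ by
Proposition~\ref{prop:mix}. If $\qc>0$, then $X\in\ck_\rho$ a.s. For
$x\in\ck_\rho$, we have:
\[
\psi(x)\ge\psi(0)+x\log\rho\ge\log\big(\qc^{\,x}\,\Phi(\qc)\big).
\]
So $\qc$ minimizes $\theta^x\Phi(\theta)$, and $\vartheta(x)=\qc$ by strict
convexity.

Conversely, assume that $\rho<\qc$. As $\qc\le\rho_\cj$, we have
$\rho=\rho_j$ for some $j\in\cR$. Set $x=\xi(\rho)$, which lies in
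$(0,x_+)$ by Lemma~\ref{lem:Kr}. Choose integers $k\to\infty$ in $A_j$
along which $p(k)^{1/k}\to1/\rho$. By Lemma~\ref{lem:cong}, for each such
$k$ we can choose $\bn$ with $n_j=1$, with no other rare node, and with
$k-1\in\cm_\bn$, so that the sequence $(\bn)$ has direction $\alpha$ and
$k/n\to x$. Proposition~\ref{prop:B} and \eqref{eq:dual} give:
\[
Z_\bn\ge p(k)B_\bn(k-1)=e^{n(\psi(x)-x\log\rho)+o(n)}
=\Phi(\rho)^n\,e^{o(n)}.
\]
So the sequence is admissible after discarding finitely many terms. By
Lemma~\ref{lem:loc}~(iv), $\ct_\bn$ converges to
$\ct^*_{p_{\rho,\alpha}}$. By Lemmas~\ref{lem:Kr} and~\ref{lem:ident}, this
tree is not distributed as $\ct^*_{p_\alpha}$. \qed

\subsection{Proof of Theorem~\ref{th:heavy}}

The preliminary assertions are in Lemma~\ref{lem:Kr}. Set $x_r=\xi(r)$. We
shall use the following sequence. Given $k_0\in A_j$,
Lemma~\ref{lem:cong} provides, for large $\ell$, a vector $\bn^{(\ell)}$
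with $n_j=1$, with no other rare node, with $n_i=\alpha_i\ell+O(1)$ for
$i\in\cj^*$, and with $k_0-1\in\cm_{\bn^{(\ell)}}$. Write
$b_\ell(k)=B_{\bn^{(\ell)}}(k-1)$. By Proposition~\ref{prop:B}, we have:
\begin{equation}\label{eq:bl}
b_\ell(k)=e^{\ell\psi(x)+o(\ell)}\qquad\text{if }k\in k_0+d\Z
\text{ and }k/\ell\to x\in[0,x_+).
\end{equation}
In particular, $\bn^{(\ell)}$ is admissible for large $\ell$. The
out-degree $M_{\bn^{(\ell)}}+1$ of the rare node lies in
$A_j\cap(k_0+d\Z)$, and its law is proportional to $p(k)b_\ell(k)$.

\medskip
\textbf{Regularity is sufficient.} Consider a sequence as in (i), and take
the rare part built in the proof of Lemma~\ref{lem:loc}~(iii). It contains
a letter of $A_j$. There are finitely many residues modulo $d$, so by
regularity we can replace this letter by a letter $k\in A_j$ with the same
residue, such that $k\sim x_rn$ and $p(k)=r^{-x_rn}e^{o(n)}$. The charge
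$m$ of the new rare part lies in $\cm_\bn$, and $m/n\to x_r$. By
Proposition~\ref{prop:B} and \eqref{eq:dual}, we get
$Z_\bn\ge\Phi(r)^ne^{o(n)}$. Lemma~\ref{lem:loc}~(iv) gives the
convergence.

\medskip
\textbf{Regularity is necessary.} Fix $k_0\in A_j$, and assume that
$\ct_{\bn^{(\ell)}}$ converges to $\ct^*_{p_{r,\alpha}}$. By
Theorem~\ref{th:mix} and Lemma~\ref{lem:ident}, every limit point $X$ of
$M_{\bn^{(\ell)}}/\ell$ satisfies $p_{\vartheta(X),\alpha}=p_{r,\alpha}$
a.s. Thus $\vartheta(X)=r$ by injectivity, and $X=x_r$ by \eqref{eq:dual}.
So $M_{\bn^{(\ell)}}/\ell\to x_r$ in probability. Hence there are
$k_\ell\in A_j\cap(k_0+d\Z)$ such that $k_\ell\sim x_r\ell$ and, for large
$\ell$, the rare node has out-degree $k_\ell$ with probability at least
$1/\ell$.

Let $\theta\in(r,\qc)$ and $x=\xi(\theta)\in(0,x_r)$, and set
$\ell'=\lfloor\ell x/x_r\rfloor$. Then $k_{\ell'}/\ell\to x$ and:
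\[
p(k_{\ell'})\,b_\ell(k_{\ell'})\le Z_{\bn^{(\ell)}}\le
\ell\,p(k_\ell)\,b_\ell(k_\ell).
\]
By \eqref{eq:dual}, we have $\psi(x_r)\le\psi(x)+(x_r-x)\log\theta$.
Together with \eqref{eq:bl}, this yields:
\[
\log p(k_\ell)-\log p(k_{\ell'})\ge
\ell\big(\psi(x)-\psi(x_r)\big)+o(\ell)
\ge-(\ell-\ell')\,x_r\log\theta+o(\ell).
\]
So $a_\ell=\log p(k_\ell)+\ell x_r\log\theta$ satisfies
$a_\ell\ge a_{\ell'}+o(\ell)$. Since $x/x_r<1$, iterating this inequality
gives $\liminf a_\ell/\ell\ge0$, that is,
$\liminf p(k_\ell)^{1/k_\ell}\ge1/\theta$. Let $\theta\downarrow r$. As
$\limsup p(k_\ell)^{1/k_\ell}\le1/r$ by definition of $r$, we get
$p(k_\ell)^{1/k_\ell}\to1/r$. The sequence
$(k_{\lfloor\ell/x_r\rfloor})$ shows that $A_j$ is regular.

\medskip
\textbf{Proof of (ii).} Choose $k_0$ and an infinite arithmetic progression
$\Pi\subset A_j\cap(k_0+d\Z)$. The function $\psi$ and the numbers
$b_\ell(k)$ do not depend on the values of $p$ on $A_j$. Set
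$f(x)=\psi(x)-x\log r-\psi(0)$. Recall from Lemma~\ref{lem:Kr} that
$\ck_r=[0,x^*]$ and that $f>0$ on $(0,x^*)$. Let $(\nu_i)_{i\ge1}$ be
finitely supported probability measures on $(0,x^*)$ such that every
probability measure on $\ck_r$ is a limit point of $(\nu_i)$.

We construct by induction integers $0=h_0<h_1<\cdots$ and weights $v(k)$
for $k\in\Pi\cap(h_{i-1},h_i]$; all unspecified weights are zero. At step
$i$, choose $\varepsilon>0$ with $f>\varepsilon$ on $\supp(\nu_i)$, and set
$C_\ell=e^{\ell(\psi(0)+\varepsilon)}$. For $x\in\supp(\nu_i)$, let $k_x$
be the smallest element of $\Pi$ that is at least $x\ell$, and set:
\[
v(k_x)=\nu_i(\{x\})\,C_\ell/b_\ell(k_x).
\]
As $\ell\to\infty$, \eqref{eq:bl} gives
$v(k_x)r^{k_x}=e^{\ell(\varepsilon-f(x))+o(\ell)}\to0$. It also gives
$b_\ell(k)=o(C_\ell)$ for each fixed $k\in\Pi$. We can therefore fix
$\ell=\ell_i\ge i$ so large that the $k_x$ are distinct and larger than
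$h_{i-1}$, that $\big|(k_x-1)/|\bn^{(\ell)}|-x\big|\le1/i$ for each $x$,
and that:
\[
\sum_xv(k_x)r^{k_x}\le2^{-i}\qquad\text{and}\qquad
\sum_{k\le h_{i-1}}v(k)b_\ell(k)\le C_\ell/i.
\]
The sum $\sum_kb_\ell(k)$ is finite, since the $G_0(1),\dots,G_J(1)$ are.
So we can choose $h_i\in\Pi$, larger than $i^2$ and than all the $k_x$,
such that $\sum_{k\ge h_i}b_\ell(k)\le C_\ell/i$. We complete the step by
setting $v(h_i)=2^{-i}r^{-h_i}$.

The resulting weights satisfy $v\le1$, $\sum_kv(k)r^k\le2$ and
$v(h_i)^{1/h_i}\to1/r$. Thus $v$ is summable, and its generating function
has radius of convergence $r$. Replace $p$ on $A_j$ by the multiple of $v$
with total mass $p(A_j)$.

For $\ell=\ell_i$, the law of the out-degree of the rare node is now
proportional to $v(k)b_\ell(k)$. This measure gives mass
$\nu_i(\{x\})C_\ell$ to each $k_x$, and mass at most $2C_\ell/i$ to all the
other points together. So the L\'evy-Prokhorov distance between $\nu_i$ and
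the law of $M_{\bn^{(\ell_i)}}/|\bn^{(\ell_i)}|$ tends to $0$. Every
probability measure on $\ck_r$ is therefore the limit of these laws along a
subsequence. \qed

\end{document}
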